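\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]
 {\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Sampling context-free structures in linear time,\\
\rule{0pt}{15pt}within a constant of the entropy}\\
\rule{0pt}{20pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
\begin{minipage}{.85\textwidth}
{\small{\bf Abstract:} We give an exact sampler for the structures of
size $n$ of any well-founded context-free specification, irreducible or
not. On average it takes $\cO(n)$ bit operations, and it reads at most
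$H_n+2+o(1)$ random bits for the uniform measure and $H_n+3+o(1)$ for
weighted measures, where $H_n$ is the entropy. The constant $2$ is the
best possible, even in unlimited time. The previous bound in linear time
was $H_n+o(H_n)$, for $H_n$ of order $n$. We describe a tree by
$\cO(n/\log n)$ choices, approximate their probabilities through
singularity analysis, and decode all the choices from a single real
number. A rejection, which occurs with polynomially small probability,
removes the effect of the approximations.}
\end{minipage}
\end{center}

\section{The pursuit of the entropy bound}
\label{sec.intro}

\noindent
This paper is about the exact sampling of context-free structures, the
trees described by a finite system of polynomial equations with positive
coefficients \cite{FS}. Given a size $n$, we must return a tree of this
size with probability proportional to its weight. Let $\mu_n$ be this
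measure, $A_n$ the total weight of the trees of size $n$, and
$H_n=-\sum_x\mu_n(x)\log\mu_n(x)$ the Shannon entropy. Logarithms are in
base $2$ throughout.

A sampler spends time and random bits, and there is a lower bound for
each. Writing down the tree takes $\Omega(n)$ bit operations. By a
theorem of Knuth and Yao \cite{KY}, every exact sampler reads at least
$H_n$ fair bits on average, and $H_n+2$ are enough if time is not
counted. For the uniform measure, the bound $H_n+2$ is reached by drawing
a rank and converting it into a tree with the recursive method
\cite{NW,FZV}. This requires arithmetic on integers with up to $\Theta(n)$
digits, and takes more than linear time. Floating-point arithmetic speeds
up the recursive method \cite{DZ}, but gives up the control on the random
bits. Boltzmann samplers \cite{DFLS} typically need quadratic time to hit
an exact size.

Linear time was first obtained for special families. Devroye \cite{Dev}
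treats simple varieties of trees, Bernardi and Gim\'enez \cite{BG} regular
languages, and Panagiotou, Ramzews and Stufler \cite{PRS} enriched trees.
For binary trees, Bacher, Bodini and Jacquot \cite{BBJ} come within
$\cO(\log^2n)$ bits of the entropy. Sportiello \cite{Spo} gave a
linear-time algorithm for irreducible aperiodic context-free structures.
It reads $\cO(H_n)$ bits, and he considered that matching $H_n$ up to
lower-order terms was out of reach in this generality.

Bodini and Durand \cite{BD26} have recently attained this goal to first
order, and their result is the closest to ours. Their sampler applies to
every well-founded specification, reducible ones included. It runs in
expected linear time and reads $H_n+o(H_n)$ bits, provided that $H_n$ is
of order $n$. It performs its rejections on a short summary of the tree,
and then fills in the tree with a sampler of words \cite{BDwords}, whose
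guaranteed relative excess over the entropy is $\cO(1/\log n)$.

Our goal is to replace $o(H_n)$ by a constant, with no hypothesis on
$H_n$. The definitions and the machine model are in
Section~\ref{sec.CFS}.

\begin{theorem}
\label{thm.main}
Fix a well-founded context-free specification, with weights computable in
polynomial time, and a constant $K>0$. For all large $n$ with $A_n>0$, one
can sample exactly from $\mu_n$ with $\cO(n/\log n)$ word operations on
average, preprocessing included, and hence with $\cO(n)$ bit operations.
The average number of random bits is at most
\begin{itemize}
\item[\rm(a)] $H_n+2+n^{-K}$ if all weights are $1$, so that $\mu_n$ is
uniform;
\item[\rm(b)] $H_n+3+n^{-K}$ for general weights.
\end{itemize}
The constant $2$ in {\rm(a)} cannot be lowered, whatever the running time.
\end{theorem}

\noindent
Part (a) comes from a deterministic statement: trees can be unranked in
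linear time if a tiny fraction of the ranks is left unused.

\begin{theorem}
\label{thm.unrank}
In the setting of Theorem~\ref{thm.main}{\rm(a)}, there are an integer
$M\le(1+n^{-K})A_n$ and a partially defined map $\psi$ on
$\{0,\dots,M-1\}$ under which every tree of size $n$ has exactly one
preimage. Computing $M$, deciding whether $\psi(j)$ is defined, and
computing $\psi(j)$ take $\cO(n/\log n)$ word operations in the worst
case.
\end{theorem}

\noindent
These results are asymptotic. The implied constants depend on $K$ and on
the specification, and we have not tried to make them practical.
Non-polynomial systems are not covered, and we do not know whether the
constant $3$ in (b) can be replaced by $2$.

Our method is a form of the recursive method, and uses neither the cyclic
lemma nor a classification of the components of the system. Several of
its tools are classical. We split trees as in the depth reduction of
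Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR}, and we tabulate pieces
of logarithmic size, as is usual for succinct trees \cite{FM}. Choices are
decoded by arithmetic coding \cite{Ris}, used as a sampler in the manner
of Han and Hoshi \cite{HH}, from whom the constant $3$ comes. Leaving a
few codes unused in exchange for speed is the principle of P\u atra\c
scu's encodings \cite{Pat}. Correcting inexact probabilities by rejection
appears in \cite{BLR}, and raising the precision only on demand in
\cite{DZ}. Draper and Saad \cite{DS}, and Draper, Harris and Saad
\cite{DHS}, show how to make a sequence of draws from given distributions
with little loss per draw.

Two things have to be added to these tools. The first is a way to evaluate
the distribution function of a split of a large tree, for an arbitrary
specification, in time $\cO(n^{1/10})$. The second is a way to read random
bits a word at a time while almost never reading one too many.

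Section~\ref{sec.ex} shows the method on binary trees.
Section~\ref{sec.CFS} sets up the general case.
Sections~\ref{sec.split} and~\ref{sec.ana} contain the combinatorial and
the analytic preliminaries. Section~\ref{sec.algo} describes the
algorithm, and Section~\ref{sec.cost} analyses it. Three appendices deal
with rounding errors, with the evaluation of the distribution functions,
and with the optimality of the constant $2$.

\section{A first example}
\label{sec.ex}

\noindent
Take binary trees counted by leaves, so that $A(z)=z+A(z)^2$ and
$A_k=\frac1k\binom{2k-2}{k-1}$. This section is only an illustration, and
the proofs do not depend on it.

\medskip\noindent
{\bf Splitting at the root.} The identity $A_k=\sum_jA_jA_{k-j}$ describes
a tree of size $n$ by $n-1$ choices. We can afford only $\cO(n/\log n)$
choices, because each will involve numbers with $\Theta(\log n)$ digits.

\medskip\noindent
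{\bf Splitting in the middle.} Remove instead the lowest node that has
more than half of the leaves below it. This leaves two trees and a
\emph{context}, that is, a tree with a hole. There are $\binom{2i}{i}$
contexts with $i$ leaves, and thus
\begin{equation}
\label{eq.cat}
A_k=\sum_{\substack{i+j+l=k\\ i<k/2,\ \ 1\le j,l\le k/2}}
\binom{2i}{i}A_jA_l\,.
\end{equation}
For instance $A_5=2+6+6$. Contexts have a similar identity. After
$\cO(n/\log n)$ splits, all pieces are small enough to be picked from a
table. For $k\le n^{1/8}$ the partial sums of (\ref{eq.cat}) can be
tabulated too. Only $\cO(n^{7/8})$ splits have a larger $k$, and for these
we use Stirling's series. It makes $4^{-k}A_k$ nearly a polynomial in $k$
on short ranges, and polynomials can be summed quickly.

\medskip\noindent
{\bf Sharing the random bits.} If each choice used its own random bits, it
could waste two of them, and we would only get $H_n+\cO(n/\log n)$.
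Instead we cut $[0,1)$ according to the first choice, cut each part
according to the second, and so on. Every tree $x$ receives an interval
$I_x$, and one real number determines the whole tree.

\medskip\noindent
{\bf Restoring exactness.} The lengths $|I_x|$ are only approximately
equal. However, we can guarantee that all of them are at least
$\delta\approx(1-\eta)/A_n$, where $\eta$ is a large negative power of
$n$. Lay a grid of step $\delta$ on $[0,1)$, and let each tree keep the
first grid point of its interval. Then a uniform grid point is almost
always kept, and when it is, it gives an exactly uniform tree.

\section{Context-free structures and binary coloured trees}
\label{sec.CFS}

\noindent
A \emph{specification} has finitely many colours and finitely many rules.
A rule has a colour, a number $h\ge0$ of atoms, a list of $q\ge0$ colours
for its children, and a weight $\phi>0$. Distinct rules may share all
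these data. A tree of colour $\alpha$ consists of a rule of colour
$\alpha$ and, for each child, a tree of the prescribed colour. Its size is
its total number of atoms, and its weight $W$ is the product of the
weights of its rules. The generating functions thus solve a polynomial
system $\vec Y=\vec\Phi(z,\vec Y)$.

The specification is \emph{well-founded} if there are finitely many trees
of each colour and size. We let $\cT_n$ be the set of trees of colour $0$
and size $n$, and $\mu_n(x)=W(x)/A_n$. A tree is output as its
\emph{code}, the list of its rules in preorder. A number is
\emph{computable in polynomial time} if it can be approximated within
$2^{-p}$ in time polynomial in $p$. All algebraic numbers qualify. Since
the specification is fixed, finitely many constants that depend on it may
be built into the algorithm.

We work on a random-access machine with words of $\Theta(\log n)$ bits and
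the usual arithmetic, shift and Boolean instructions. One instruction
returns any requested number of fresh random bits, up to a word. Every bit
returned is counted, and none can be given back. The output is packed into
words.\footnote{One rarely used subroutine, the slow test of
Section~\ref{sec.algo}, may need longer numbers and addresses. For it, any
cost polynomial in their length will do.}

A word operation can be simulated with $\cO(\log n)$ bit operations, on a
machine that charges additions, comparisons, shifts, copies and addresses
by their length. Indeed, multiplication and division can be done by the
schoolbook methods on $\cO(1)$ digits of $\lfloor\frac18\log n\rfloor$
bits, using tables of size $\cO(\sqrt n)$. Similar tables locate the
leading bit of a word. From now on we count word operations.

We first pass to a Chomsky normal form.

\begin{lemma}
\label{lem.cnf}
For $n\ge1$, there is a weight-preserving bijection from $\cT_n$ to the
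trees of size $n$ and colour $0$ of a specification whose rules are leaves
$\alpha\to z$, with one atom, and binary rules $\alpha\to\beta\gamma$,
with none. The new weights are products of the old ones. The original code
is recovered by attaching a fixed string to each leaf rule and three fixed
strings to each binary rule, to be written before, between and after the
codes of the two children.
\end{lemma}

\begin{proof}
Attach to each rule its own name as a string. Replace each atom by a child
of a new colour $Z$, whose only rule is $Z\to z$, with weight $1$ and an
empty string. There are finitely many trees of size $0$. Substitute them
for some but not all of the children of each rule, in all possible ways,
absorbing their weights and codes, and require the other children to have
positive size. Discard the colours that have no tree of positive size.

A cycle of one-child rules would now contradict well-foundedness. So there
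are finitely many chains of such rules, and we merge each chain with each
rule that can follow it. Finally, cut every rule with $q\ge3$ children
into $q-1$ binary rules, using private new colours and giving weight $1$
to all but the first. Each step is a weight-preserving bijection.
\end{proof}

\noindent
We assume this form from now on, so that size is the number of leaves. A
\emph{context} is a tree in which one subtree is replaced by a hole, of
size $0$ and weight $1$. Its code is a pair of strings, one on each side
of the hole. Let $Y^\alpha$ be the generating function of the trees of
colour $\alpha$, and $C^{\alpha\beta}$ that of the contexts with root
colour $\alpha$ and hole colour $\beta$. With $\phi$ the weight of the
rule summed over,
\begin{equation}
\label{eq.sys}
\begin{split}
Y^\alpha&=\sum_{\alpha\to z}\phi\,z
 +\sum_{\alpha\to\gamma\gamma'}\phi\,Y^\gamma Y^{\gamma'},\\
C^{\alpha\beta}&=\mathbf 1_{\alpha=\beta}
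 +\sum_{\alpha\to\gamma\gamma'}\phi\,
 \big(C^{\gamma\beta}Y^{\gamma'}+Y^\gamma C^{\gamma'\beta}\big).
\end{split}
\end{equation}
This is again a well-founded specification. Let $\cF$ be the finite family
of these series. We use the same letter $f$ for a series $\sum_kf_kz^k$ in
$\cF$ and for the class that it counts, and we call trees and contexts
\emph{objects}. There is a constant $c_0\ge2$ such that at most
$c_0^{k+1}$ objects have size at most $k$. In particular $H_n=\cO(n)$.

\section{From trees to choices, and the splitting lemma}
\label{sec.split}

\begin{lemma}[Splitting Lemma]
\label{lem.split}
Let $k\ge2$.
\begin{itemize}
\item[\rm(i)] A tree of size $k$ is obtained in exactly one way from a
context of size $i$, a binary rule placed in its hole, and two trees of
sizes $j$ and $l$ below this rule, with $i+j+l=k$, $i<k/2$ and
$j,l\le k/2$.
\item[\rm(ii)] A context of size $k$ is obtained in exactly one way from a
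context of size $i$, a binary rule placed in its hole, and, below this
rule in either order, a tree of size $j$ and a context of size $l$, with
$i+j+l=k$, $i\le k/2$ and $l<k/2$.
\item[\rm(iii)] Let $s\ge1$. Split a tree of size $n$, and then its pieces
repeatedly, until all pieces have size at most $s$. Then there are at most
$4n/s$ splits, and at most $8n/s+1$ final pieces.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The nodes whose subtree has more than $k/2$ leaves form a path from
the root. The inequalities say that the rule sits at the last node of this
path, which is not a leaf because $k\ge2$.

(ii) Let $j_1,j_2,\ldots\ge1$ be the sizes of the trees that hang from the
path between the root and the hole. The inequalities say that the rule
sits at the unique node $v$ of this path with
$j_1+\dots+j_{v-1}\le k/2<j_1+\dots+j_v$.

(iii) Every piece descending from a tree of size $k$ has size at most
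$k/2$. It follows that every \emph{context} descending from a context of
size $k$ has size at most $k/2$. So two pieces of the same kind with sizes
in $(2^vs,2^{v+1}s]$ are never nested, and have disjoint sets of leaves.
There are thus at most $2n/(2^vs)$ pieces in this range, and we sum over
$v\ge0$. Each split increases the number of pieces by two.
\end{proof}

\noindent
Call \emph{pattern} a binary rule together with, in case (ii), the order
of its two children. For a given $f\in\cF$, a pattern $\sigma$ has a
weight $\phi_\sigma$ and determines the classes
$f^{\sigma,1},f^{\sigma,2},f^{\sigma,3}$ of the three pieces. Parts (i)
and (ii) then read
\begin{equation}
\label{eq.split}
f_k=\sum_\sigma\phi_\sigma
\sum_{\substack{i+j+l=k\\(i,j,l)\in X_{f,k}}}
f^{\sigma,1}_i\,f^{\sigma,2}_j\,f^{\sigma,3}_l\,,
\end{equation}
where the box $X_{f,k}$ is a product of three intervals.

Henceforth $n$ is large, and
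\begin{equation}
L=\lceil n^{1/8}\rceil,\qquad
s=\lfloor\log L/\log c_0\rfloor-1=\Theta(\log n),
\end{equation}
so that at most $L$ objects have size at most $s$. A \emph{task} is a pair
$\tau=(f,k)$ with $k\le n$ and $f_k>0$. It asks for an object of $f$ of
size $k$ with law $\mu_\tau(x)=W(x)/f_k$. The task is \emph{small} if
$k\le s$, \emph{medium} if $s<k\le L$, and \emph{large} if $k>L$.

A task is handled by \emph{choosing} one of its \emph{options}. The
options of a small task are its objects, with probabilities $\mu_\tau(x)$.
The options of any other task are the triples $(\sigma,i,j)$ with
$0\le i,j\le k$, in lexicographic order. The probability of such a triple
is the corresponding term of (\ref{eq.split}) divided by $f_k$, or $0$ if
$(i,j,k-i-j)\notin X_{f,k}$. Choosing a triple of positive probability
creates three new tasks.

We number the options $o=0,\dots,m_\tau-1$, and note that $m_\tau\le n^3$.
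We write $p_\tau(o)$ for their probabilities and
$F_\tau(o)=\sum_{o'<o}p_\tau(o')$. By Lemma~\ref{lem.split}, each object
$x$ of a task $\tau$ corresponds to exactly one family of choices, and the
product of their probabilities telescopes to $\mu_\tau(x)$. For the
initial task $(Y^0,n)$ there are at most $12n/s+1\le n$ choices. At most
$4n/L$ of them concern large tasks.

\section{Analytic preliminaries}
\label{sec.ana}

\noindent
We use the following theorem of Banderier and Drmota \cite[Theorems 4.2
and 6.3]{BD15} (see \cite[Section 2.2]{BD26} for this formulation). If $f$
is a generating function of a well-founded specification, there is an
integer $d\ge1$ such that, for each residue $r$ modulo $d$, either
$f_{r+dt}=0$ for all large $t$, or
\begin{equation}
\label{eq.BD}
f_{r+dt}\sim c\,\lambda^t\,t^\kappa\qquad(t\to\infty)
\end{equation}
for some $c,\lambda>0$ and some rational $\kappa$, all depending on $r$.
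By taking a common multiple, we use the same $d$ for all $f\in\cF$. This
is the only information that we need on reducible or periodic systems.

\begin{lemma}
\label{lem.exp}
Suppose that (\ref{eq.BD}) holds. For every $N$ there are finitely many
rationals $\kappa_b$ and complex numbers $c_b,\omega_b$, computable in
polynomial time, such that $|\omega_b|=\lambda$ and
\begin{equation}
\label{eq.exp}
\sum_bc_b\,\omega_b^t\,t^{\kappa_b}=f_{r+dt}\,\big(1+\cO(t^{-N})\big).
\end{equation}
\end{lemma}

\begin{proof}
The complex numbers computable in polynomial time form an algebraically
closed field $\bK$ \cite[Chapter 2]{Ko}. The series $f$ is algebraic over
$\bK(z)$, because (\ref{eq.sys}) is a polynomial system over $\bK$ whose
Jacobian is invertible at $z=0$. Averaging over the $d$-th roots of unity
shows that $g(z)=\sum_tf_{r+dt}z^t$ is algebraic too. By (\ref{eq.BD}),
its radius of convergence is $1/\lambda$.

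The series $g$ has finitely many singularities $\zeta$ on its circle of
convergence. They are roots of the discriminant or of the leading
coefficient of its minimal polynomial, so they lie in $\bK$. At each of
them, $g$ has a Puiseux expansion $\sum_\xi g_\xi(1-z/\zeta)^\xi$, with
rational exponents and with coefficients in $\bK$.

Singularity analysis \cite[Theorems VI.1, VI.5 and VII.8]{FS} gives, for
any $N'$, a finite sum as in (\ref{eq.exp}) that equals $[z^t]g$ up to
$\cO(\lambda^tt^{-N'})$. Each $\omega_b$ is some $1/\zeta$, and each $c_b$
is a rational multiple of some $g_\xi/\Gamma(-\xi)$. Values of $\Gamma$ at
rationals are computable in polynomial time \cite[Chapter 4]{BZ}. Taking
$N'=N-\kappa$ and using (\ref{eq.BD}) gives the relative error.
\end{proof}

\noindent
We compute with floating-point numbers whose mantissas and exponents have
$\cO(\log n)$ bits, so that an operation costs $\cO(1)$. \emph{High
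precision} means relative error at most $n^{-B}$, for a constant $B$ that
may be fixed as large as needed. The value of $B$ affects only the implied
constants.

The equations (\ref{eq.sys}) are recurrences with positive terms. By
Appendix~\ref{app.round}, they give all the $f_k$ with $k\le L$ to high
precision in time $\cO(L^2)$. With maxima in place of sums, they give the
largest weight of an object of each class and size up to $L$. They also
show that $\mu_n(x)$, for a given $x$, can be computed with relative error
$2^{-p}$ in time
\begin{equation}
\label{eq.slow}
\cO\big((n+p)^{c_1}\big),
\end{equation}
where $c_1\ge1$ depends only on the specification. Whether $f_k>0$ is read
from the table when $k\le L$, and from $k\bmod d$ when $k>L$.

For large tasks we rely on the next lemma, proved in
Appendix~\ref{app.box}.

\begin{lemma}
\label{lem.box}
Let $f^{(1)},f^{(2)},f^{(3)}\in\cF$, let $k\le n$, and let
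$X_1,X_2,X_3\subseteq\{0,\dots,n\}$ be intervals. Given the table of
coefficients up to $L$, the \emph{box sum}
\[
S=\sum_{\substack{k_1+k_2+k_3=k\\ k_i\in X_i}}
f^{(1)}_{k_1}f^{(2)}_{k_2}f^{(3)}_{k_3}
\]
can be computed to high precision in time $\cO(n^{1/10})$.
\end{lemma}

\noindent
In particular (\ref{eq.split}) gives $A_n$ to high precision. We now fix
\begin{equation}
\label{eq.par}
\eta=2^{-\lceil(K+c_1+2)\log n\rceil},\qquad
Q=2^{\lceil\log(5n^4/\eta)\rceil},
\end{equation}
and replace the distribution functions by integer thresholds. Every option
will get slightly too much room. Thanks to this, options of very small
probability need no special care.

\begin{lemma}
\label{lem.G}
For each task $\tau$ there are integers
$0=G_\tau(0)<\dots<G_\tau(m_\tau)\le Q$ such that
\begin{equation}
\label{eq.G}
G_\tau(o+1)-G_\tau(o)\ \ge\ (Q-4n^3)\,p_\tau(o)+1 .
\end{equation}
After a preprocessing of time $\cO(n^{2/3})$, one can evaluate $G_\tau$,
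and find the last $o$ with $G_\tau(o)\le y$ for a given integer
$y\ge 0$ with $\cO(\log n)$ bits, in time $\cO(1)$ if $\tau$ is small or
medium, and $\cO(n^{1/10}\log n)$ if $\tau$ is large.
\end{lemma}

\begin{proof}
Suppose that a deterministic procedure returns integers $\Lambda(o)$
within $1$ of $(Q-4n^3)F_\tau(o)$, with $\Lambda(0)=0$. Then
$G_\tau(o)=\Lambda(o)+3o$ satisfies (\ref{eq.G}), and
$G_\tau(m_\tau)\le Q-4n^3+1+3n^3\le Q$. So it is enough to compute
$F_\tau(o)$ to high precision.

Let $\tau$ be large and $o=(\sigma,i,j)$. The earlier options have a
smaller pattern, or the same pattern and a smaller $i$, or the same
$(\sigma,i)$ and a smaller $j$. Hence $f_kF_\tau(o)$ is a positive
combination of $\cO(1)$ box sums, and so is $f_k$. We apply
Lemma~\ref{lem.box}, and we locate $y$ by binary search.

The small and medium tasks have $\cO(L^3)$ options in total. We tabulate
all their thresholds, as well as the codes and weights of the objects of
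size at most $s$. To locate $y\le Q$ we use a trie in base
$2^{\lceil\log L\rceil}$, which has depth $\cO(1)$. It has a node for each
digit prefix shared by a threshold. For each possible next digit, the node
stores either a pointer to the next node or, if there is none, the answer.
These tries have $\cO(L^3)$ nodes of size $\cO(L)$, and are built in time
$\cO(L^4\log n)$.
\end{proof}

\section{The algorithm}
\label{sec.algo}

\noindent
{\bf The order of the choices.} In \emph{phase I} we handle all the large
tasks, depth first. This leaves at most $8n/L+1$ tasks of size at most
$L$, which we call \emph{blocks}. The blocks are then resolved completely,
one after another and each depth first, in the following order.\footnote{The
order matters only for weighted measures.}

For a block $\tau$ let $q_\tau=\max_x\mu_\tau(x)$. Our tables give
$q_\tau$ within $1/(2L)$. The block is \emph{lively} if the tabulated
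value is at most $1-3/(2L)$, and \emph{dull} otherwise. Thus
\begin{equation}
\label{eq.lively}
q_\tau\le1-1/L\ \text{ for lively blocks},\qquad
q_\tau\ge1-2/L\ \text{ for dull blocks}.
\end{equation}
The last $L^2$ lively blocks, or all of them if there are fewer, form the
\emph{reserve}. \emph{Phase II} resolves the other lively blocks.
\emph{Phase III} resolves the reserve and the dull blocks. At every
moment, the next task is determined by the previous choices.

\medskip\noindent
{\bf The intervals.} To each sequence of choices we attach an interval
\[
I=2^{-e}\,[a,a+R),\qquad Q^2\le R<2Q^2,
\]
with $a$, $R$, $e$ integers. At the start $a=0$, $R=Q^2$ and $e=2\log Q$,
so that $I=[0,1)$. If the next task is $\tau$, we set
$u=\lfloor R/Q\rfloor$ and give to the option $o$ the \emph{cell}
\begin{equation}
\label{eq.cell}
2^{-e}\,\big[\,a+uG_\tau(o),\ a+uG_\tau(o+1)\,\big)\ \subseteq\ I .
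\end{equation}
What is left of $I$ forms one more cell. This cell, and the cells of the
options of probability $0$, are \emph{void}.

After $o$ is chosen, its cell becomes the new interval. Its width $R$ lies
in $[Q,2Q^2)$. We bring the width back to $[Q^2,2Q^2)$ by multiplying $a$
and $R$ by a suitable $2^v$, with $0\le v\le\log Q$, and adding $v$ to
$e$. Since there are $\cO(n/\log n)$ choices, we always have $e=\cO(n)$.
Let $I_x$ be the interval reached after all the choices of a tree
$x\in\cT_n$.

\begin{lemma}
\label{lem.int}
Along any run of consecutive choices, the length of $I$ is multiplied by
at least $1-\eta$ times the product of their probabilities. The intervals
$I_x$ are disjoint, and $|I_x|\ge(1-\eta)\mu_n(x)$.
\end{lemma}

\begin{proof}
Since $R\ge Q^2$, we have $u\ge(1-1/Q)R/Q$. By (\ref{eq.G}) and
(\ref{eq.par}), the cell of $o$ occupies a fraction of $I$ that is at
least
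\[
\Big(1-\frac1Q\Big)\Big(1-\frac{4n^3}Q\Big)p_\tau(o)
\ \ge\ \Big(1-\frac\eta n\Big)p_\tau(o).
\]
There are at most $n$ choices, and $(1-\eta/n)^n\ge1-\eta$. Two different
trees receive different cells at the first choice on which they differ.
\end{proof}

\noindent
{\bf The decoder.} Given the binary digits of $U\in[0,1)$, the decoder
follows the cells that contain $U$. It fails if it meets a void cell. So
it returns $x$ if and only if $U\in I_x$.

Let $\Delta_t$ be the half-open dyadic interval of length $2^{-t}$ that
contains $U$. After reading $t$ digits, the decoder maintains $t\le e$ and
\[
\Delta_t=2^{-e}\,[\,a+D,\ a+D+2^{e-t}\,)\ \subseteq\ I .
\]
It stores $R$, $e$, $t$ and $D$, but not the long integer $a$. As
$D+2^{e-t}\le R$, all these numbers have $\cO(\log n)$ bits, and
$e-t=\cO(\log n)$. Reading $j\le e-t$ more digits, which form the integer
$y$, adds $y\,2^{e-t-j}$ to $D$ and $j$ to $t$.

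By locating $\lfloor D/u\rfloor$ among the thresholds, the decoder finds
the cell that contains the left end of $\Delta_t$. If this cell contains
all of $\Delta_t$, the choice is made, and $D$ becomes
$2^v(D-uG_\tau(o))$. This is always the case when $t=e$, because the ends
of the cells are multiples of $2^{-e}$. A choice can be made in two modes:
\begin{itemize}
\item \emph{eagerly}: read $e-t$ digits at once, then choose;
\item \emph{lazily}: read one digit at a time, until $\Delta_t$ lies in a
single cell.
\end{itemize}

\begin{lemma}
\label{lem.dec}
The decoder reads $\cO(n)$ digits. It takes time $\cO(n/\log n)$, plus
$\cO(1)$ for each digit read lazily after phase I. Within this time it
produces the code of $x$, and $W(x)$ to high precision.
\end{lemma}

\begin{proof}
We have $t\le e=\cO(n)$. Phase I has $\cO(n/L)$ choices, and each needs
$\cO(\log n)$ searches. By Lemma~\ref{lem.G} it costs
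$\cO(n^{7/8+1/10}\log^2n)=o(n/\log n)$. Each later choice costs $\cO(1)$,
plus $\cO(1)$ per lazy digit.

The code of a small object fits in $\cO(1)$ words. We keep codes as linked
lists of such strings, with two lists for a context. Undoing a split then
takes $\cO(1)$ concatenations, and the final list, of length
$\cO(n/\log n)$, is packed in one pass. The weight $W(x)$ is a product of
$\cO(n/\log n)$ tabulated numbers.
\end{proof}

\noindent
{\bf The uniform sampler.} Suppose that all weights are $1$. From our
approximation of $A_n$ we get a floating-point number $\delta$ with
\begin{equation}
\label{eq.delta}
(1-2\eta)/A_n\ \le\ \delta\ \le\ (1-\eta)/A_n .
\end{equation}
The grid point $U_j=(j+\frac12)\delta$ lies in $[0,1)$ exactly when
$0\le j<M_0$, where $M_0=\lceil1/\delta-\frac12\rceil$. We round $M_0$ up
to
\[
M=m\,2^b,\qquad b=\max\big(0,\lfloor\log(\eta M_0)\rfloor\big),\qquad
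m=\lceil M_0/2^b\rceil\le2/\eta ,
\]
and we define
\begin{equation}
\psi(j)=x\quad\text{if } U_j\in I_x\text{ and }U_{j-1}\notin I_x .
\end{equation}

\begin{algorithm}[H]
\Repeat{$\psi(j)$ is defined}{
 $j_1\longleftarrow$ uniform in $\{0,\dots,m-1\}$, by the Knuth--Yao
 method\;
 $j_0\longleftarrow$ the integer formed by $b$ random bits\;
 $j=j_12^b+j_0$\;
}
\Return{$\psi(j)$}
\caption{Sampler for the uniform measure.\label{algo.unif}}
\end{algorithm}

\medskip\noindent
{\bf The weighted sampler.} Now the digits of $U$ are the random bits
themselves. We accept $x$ when $U$ falls in the initial segment of
$I_x=2^{-e}[a,a+R)$ of length exactly $(1-\eta)\mu_n(x)$, namely
\[
J_x=2^{-e}\,[a,a+\theta),\qquad\theta=2^e(1-\eta)\mu_n(x).
\]
Lemma~\ref{lem.int} guarantees that $\theta\le R$. From the high-precision
values of $W(x)$ and $A_n$ we compute an integer $\theta'$, a function of
$x$ alone, with $\max(0,\theta-2)\le\theta'\le\theta$. We set
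\[
J'_x=2^{-e}\,[a,a+\theta')\ \subseteq\ J_x .
\]

\begin{algorithm}[H]
\While{true}{
 decode a new uniform $U$, eagerly in phase II and lazily in phases I and
 III\;
 \If{the decoder returns a tree $x$}{
  compute $\theta'$\;
  \lWhile{$t<e$ and $D+2^{e-t}>\theta'$}{read one digit}
  \lIf{$D+2^{e-t}\le\theta'$}{\Return{$x$}}
  \lIf{the slow test finds that $U\in J_x$}{\Return{$x$}}
 }
}
\caption{Sampler for weighted measures.\label{algo.w}}
\end{algorithm}

\medskip\noindent
When the \emph{slow test} is called we have $t=e$. So $2^eU-a=D+V$, where
$V\in[0,1)$ is formed by the unread digits. At stage $p=1,2,\dots$ the
test reads the $p$-th digit of $V$ and computes $\theta$ within $2^{-p}$.
It stops as soon as the sign of $D+V-\theta$ is certain.

\section{Analysis of the two costs}
\label{sec.cost}

\noindent
We start with the uniform measure.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm.unrank}]
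By Lemma~\ref{lem.int} and (\ref{eq.delta}), each $I_x$ is a half-open
subinterval of $[0,1)$ of length at least $\delta$. It therefore contains
a grid point, and exactly one first grid point. So $x$ has exactly one
preimage under $\psi$, and this preimage lies in $\{0,\dots,M_0-1\}$.

We have $1/\delta\le(1+3\eta)A_n$, and $\lceil y-\frac12\rceil\le2y$ for
all $y>0$. As $A_n$ is an integer,
\[
M_0\le A_n+\lceil3\eta A_n-\tfrac12\rceil\le(1+6\eta)A_n .
\]
Moreover $M=M_0$ if $b=0$, and $M\le M_0+2^b\le(1+\eta)M_0$ otherwise.
Hence
\begin{equation}
\label{eq.M}
M\le(1+8\eta)A_n\le(1+n^{-K})A_n .
\end{equation}

The mantissa of $\delta$ has $\cO(\log n)$ bits. So $M_0$ is obtained by
dividing, and $U_j$ by multiplying, an integer of $\cO(n)$ bits by one of
$\cO(\log n)$ bits. This takes time $\cO(n/\log n)$. To evaluate $\psi(j)$
we decode $U_j$ and $U_{j-1}$ eagerly, counting a point outside $[0,1)$ as
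a failure, and we compare the two lists of choices. Lemma~\ref{lem.dec}
gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
Algorithm~\ref{algo.unif} is exact by Theorem~\ref{thm.unrank}. Drawing
$j_1$ takes at most $\log m+2$ bits on average \cite{KY}, and the
implementation in \cite{Lum} spends $\cO(1)$ operations per bit. So a
trial reads at most $\log M+2$ bits on average, and takes average time
$\cO(n/\log n)$. The mean number of trials is $M/A_n$. By Wald's identity
and (\ref{eq.M}), the mean number of bits is at most
\[
(1+8\eta)\big(\log A_n+\log(1+8\eta)+2\big)=H_n+2+\cO(\eta n),
\]
and $\eta n=o(n^{-K})$.
\end{proof}

\noindent
We turn to Algorithm~\ref{algo.w}. Call a trial \emph{regular} if
$U\in J'_x$ for some $x$. The $J_x$ have total length $1-\eta$, and
$|J_x|-|J'_x|\le2^{1-e}\le2|I_x|/Q^2$. So a trial is irregular with
probability at most $\eta+2/Q^2\le2\eta$. For $U\in J'_x$, let $T(U)$ be
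the least $t$ such that $\Delta_t\subseteq J'_x$. It is at most the final
value of $e$, because the ends of $J'_x$ are multiples of $2^{-e}$.

The purpose of the reserve is to ensure that every digit read eagerly
would have been needed anyway.

\begin{lemma}
\label{lem.T}
A regular trial reads exactly $T(U)$ digits, and does not call the slow
test.
\end{lemma}

\begin{proof}
Let $U\in J'_x$. Suppose that digit $t+1$ is read lazily, or in the last
loop of the trial. Then $\Delta_t$ is not contained in the cell of $U$, or
not contained in $J'_x$. That cell contains $J'_x$, so in both cases
$t<T(U)$.

Now consider an eager choice, with current interval $I$ and current
exponent $e$. Let $\Pi$ be the product of the probabilities of the earlier
choices. We are in phase II, so the reserve has $L^2$ blocks, and none of
them has been touched. By (\ref{eq.lively}),
$\mu_n(x)\le\Pi\,(1-1/L)^{L^2}\le\Pi\exp(-L)$. By Lemma~\ref{lem.int},
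$(1-\eta)\Pi\le|I|<2Q^22^{-e}$. Hence, for large $n$,
\[
2^{-T(U)}\le|J'_x|\le(1-\eta)\mu_n(x)\le2Q^2\exp(-L)\,2^{-e}\le2^{-e}.
\]
So reading up to digit $e$ does not go beyond $T(U)$.

Finally, the last loop continues until $\Delta_t\subseteq J'_x$, which
happens at $t=T(U)$. The trial then returns $x$.
\end{proof}

\noindent
The next estimate is that of Han and Hoshi \cite{HH}. We include its short
proof, since our intervals do not cover $[0,1)$.

\begin{lemma}
\label{lem.HH}
$\sum_x\int_{J'_x}T(U)\,\mathrm dU\le H_n+3$.
\end{lemma}

\begin{proof}
Let $y=|J'_x|>0$. If $U\in J'_x$ and $T(U)>t$, then $\Delta_t$ has an end
of $J'_x$ in its interior. Such points have measure at most
$\min(y,2^{1-t})$. Write $\lceil\log(2/y)\rceil=\log(1/y)+1+\xi$ with
$0\le\xi<1$. Summing over $t\ge0$ gives
\[
\int_{J'_x}T\ \le\ y\big(\log(1/y)+1+\xi+2^{1-\xi}\big)
\ \le\ y\big(\log(1/y)+3\big),
\]
because the convex function $\xi+2^{1-\xi}$ equals $2$ at $0$ and at $1$.
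The last expression increases with $y$ on $(0,1]$, and $y\le\mu_n(x)$. We
conclude by summing over $x$.
\end{proof}

\noindent
Lazy reading is slow, since it costs a word operation per bit. The next
lemma shows that little of it is needed.

\begin{lemma}
\label{lem.lazy}
Let $N^*$ be the number of digits read after phase II if the trial is
regular, and $0$ otherwise. The mean of $N^*$ is $\cO(L^3+n/L)$.
\end{lemma}

\begin{proof}
Let $U\in J'_x$, and let $I^*$ be the interval at the start of phase III.
At that moment $\Delta_t\subseteq I^*$, so $t\ge\log(1/|I^*|)$. At the end
of the trial, $t\le e\le\log(2Q^2/|I_x|)$. Write $x_\tau$ for the piece of
$x$ in the block $\tau$. Lemma~\ref{lem.int} gives
\[
N^*\le\cO(\log n)+\sum_{\tau\text{ in phase III}}
\log\frac1{\mu_\tau(x_\tau)} .
\]
The right side is a non-negative function of $x$, and
$|J'_x|\le\mu_n(x)$. So we may bound the mean by averaging it under
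$\mu_n$. Under $\mu_n$, given the choices of phase I, each $x_\tau$ has
law $\mu_\tau$. Each block therefore contributes the entropy of
$\mu_\tau$.

A block has at most $c_0^{L+1}$ objects, so the reserve contributes
$\cO(L^3)$. For a dull block, first reveal whether $x_\tau$ is a fixed
object of largest probability. By (\ref{eq.lively}), the entropy is at
most $1+\frac2L\log c_0^{L+1}=\cO(1)$. There are $\cO(n/L)$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
When the slow test starts, $V$ is uniform and independent of the past. If
the test goes beyond stage $p$, then $|D+V-\theta|\le3\cdot2^{-p}$, which
has probability $\cO(2^{-p})$. So the test stops almost surely and reads
$\cO(1)$ bits on average. Stage $p$ needs $\mu_n(x)$ to $p+\cO(\log n)$
digits, so by (\ref{eq.slow}) the test takes average time $\cO(n^{c_1})$.

It follows that a trial returns $x$ exactly when $U\in J_x$, up to a null
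set. This has probability $(1-\eta)\mu_n(x)$. The output therefore has law
$\mu_n$, and the mean number of trials is $1/(1-\eta)$.

Before any slow test, a trial reads $\cO(n)$ digits and takes time
$\cO(n)$. So the irregular trials contribute $\cO(\eta n)$ to the mean
number of bits of a trial, and $\cO(\eta n^{c_1})=o(1)$ to its mean time.
The regular trials contribute at most $H_n+3$ bits, by
Lemmas~\ref{lem.T} and~\ref{lem.HH}. They contribute time
$\cO(n/\log n+L^3+n/L)=\cO(n/\log n)$, by Lemmas~\ref{lem.dec}
and~\ref{lem.lazy}. By Wald's identity the mean total time is
$\cO(n/\log n)$, and the mean number of bits is at most
\[
\frac{H_n+3+\cO(\eta n)}{1-\eta}=H_n+3+\cO(\eta n)\le H_n+3+n^{-K}.
\]
\end{proof}

\noindent
The last assertion of Theorem~\ref{thm.main} is proved in
Appendix~\ref{app.two}.

\appendix

\section{A standard fact on rounding errors}
\label{app.round}

\noindent
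Consider an expression $P$ built from complex inputs by sums and products.
Its \emph{majorant} $\bar P$ is its value when each input is replaced by
its modulus. Its \emph{degree} is defined by $\deg P=1$ for an input, and
\[
\deg(P+P')=\max(\deg P,\deg P')+1,\qquad
\deg(PP')=\deg P+\deg P'+1 .
\]
With $\log(1/\eps)+\cO(1)$ bits of mantissa, inputs are stored with
relative error at most $\eps$. A sum $y+y'$ is computed with error at most
$\eps(|y|+|y'|)$, and a product with error at most $\eps|yy'|$.

\begin{lemma}
\label{lem.round}
The computed value of $P$ differs from the true one by at most
$\big((1+\eps)^{\deg P}-1\big)\bar P$.
\end{lemma}

\begin{proof}
We use induction. Let $g=\deg P-1$. Apply the last operation exactly to
its two computed arguments. The result has error at most
$((1+\eps)^g-1)\bar P$, both for a sum and for a product. Rounding adds at
most $\eps(1+\eps)^g\bar P$.
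\end{proof}

\noindent
If the degree is $n^{\cO(1)}$, then $\cO(\log n)$ bits are enough to make
the error at most $n^{-B}\bar P$. For non-negative inputs $\bar P=P$, and
sums may also be replaced by maxima. In (\ref{eq.sys}), a coefficient of
index $k$ is a sum of $\cO(k)$ terms, each a weight times two earlier
coefficients whose indices add up to $k$. Its degree is therefore
$\cO(k^2)$. This justifies the tables of Section~\ref{sec.ana} and the
bound (\ref{eq.slow}).

\section{Evaluation of the box sums}
\label{app.box}

\noindent
We prove Lemma~\ref{lem.box}. Let $\nu=\lceil n^{1/32}\rceil$.

\medskip\noindent
{\bf Cutting into runs.} A \emph{run} is a set
$\{r+d(a+t):0\le t<T\}$ with $0\le r<d$. We cut each interval $X_i$ into
runs, going from left to right in each residue class. We take $T=1$ while
$a<\nu$, and $T=\lfloor a/\nu\rfloor$ afterwards, shortening the last run
if necessary. As $\lfloor a/\nu\rfloor\ge a/(2\nu)$ for $a\ge\nu$, there
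are $\cO(\nu\log n)$ runs. We discard the runs on which $f=f^{(i)}$
vanishes. On the others, $f$ is everywhere positive.

\medskip\noindent
{\bf Approximation on a run.} We claim that on each remaining run there is
a sum $P(t)=\sum_h\gamma_h\,t^{p_h}\omega_h^t$, with $\cO(1)$ terms and
bounded integer exponents $p_h\ge0$, such that for $0\le t<T$
\begin{equation}
\label{eq.run}
P(t)=f_{r+d(a+t)}\big(1+\cO(n^{-B-1})\big),\qquad
\sum_h|\gamma_h|\,t^{p_h}|\omega_h|^t=\cO\big(n^c f_{r+d(a+t)}\big).
\end{equation}
Here $c$ is a constant, and $0^0=1$.

If $a<\nu$, the run is one index below $d\nu\le L$, and we take for $P$
the corresponding coefficient, which is in the table. Otherwise we apply
Lemma~\ref{lem.exp} with $N\ge32(B+1)$, so that its relative error is
$\cO(n^{-B-1})$. Let $c=|\kappa|+\max_b|\kappa_b|$. By (\ref{eq.BD}),
\[
|c_b|\,\lambda^{a+t}a^{\kappa_b}=\cO\big(n^cf_{r+d(a+t)}\big)
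\qquad\text{for each } b .
\]
Since $t/a\le1/\nu$, Taylor's formula gives
\[
(a+t)^{\kappa_b}=a^{\kappa_b}\bigg(\sum_{p<E}\binom{\kappa_b}{p}
\Big(\frac ta\Big)^p+\cO(\nu^{-E})\bigg).
\]
Taking $E\ge32(c+B+1)$ and substituting in (\ref{eq.exp}) proves
(\ref{eq.run}). The coefficients are
$c_b\,\omega_b^a\binom{\kappa_b}{p}a^{\kappa_b-p}$. They can be computed
to any fixed high precision in polylogarithmic time, by repeated squaring
for $\omega_b^a$ and by bisection for the rational power of $a$.

\medskip\noindent
{\bf Summation over three runs.} Replace each $f^{(i)}$ in $S$ by its
approximations, and call the result $S'$. All terms of $S$ are
non-negative, so $S'=S(1+\cO(n^{-B-1}))$. On a triple of runs, the
condition $k_1+k_2+k_3=k$ is either impossible modulo $d$, or of the form
$t_1+t_2+t_3=m$. So the contribution of this triple to $S'$ is a linear
combination of $\cO(1)$ sums
\[
\Xi(m,\vec T,\vec p,\vec\omega)=
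\sum_{\substack{t_1+t_2+t_3=m\\0\le t_i<T_i}}\ \prod_{i=1}^3
t_i^{p_i}\omega_i^{t_i}.
\]

To evaluate $\Xi$, write $t_i=2t'_i+\iota_i$ with $\iota_i\in\{0,1\}$, and
expand $(2t'_i+\iota_i)^{p_i}$. This expresses $\Xi$ through $\cO(1)$ sums
of the same form, with parameters
\[
m'=\frac{m-\iota_1-\iota_2-\iota_3}2\in\mathbb Z,\qquad
T'_i=\Big\lceil\frac{T_i-\iota_i}2\Big\rceil,\qquad
p'_i\le p_i,\qquad\omega'_i=\omega_i^2 .
\]
The coefficients are non-negative integers times
$\prod_i\omega_i^{\iota_i}$. After $v$ steps, $m'$ is within $3$ of
$m/2^v$ and $T'_i$ is within $1$ of $T_i/2^v$. So only $\cO(1)$ different
sums occur at each depth. At depth $\lceil\log n\rceil$ all $T'_i$ are at
most $1$, and each sum is $0$ or $1$.

Thus $\Xi$ is computed with $\cO(\log n)$ sums and products. The
expression has degree $\cO(n)$. Since its integer coefficients are
non-negative, its majorant is $\Xi$ evaluated at the $|\omega_i|$.

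Summing over all triples of runs, we compute $S'$ in time
$\cO(\nu^3\log^4n)=\cO(n^{1/10})$. The whole expression has degree
$n^{\cO(1)}$, and by (\ref{eq.run}) its majorant is $\cO(n^{3c}S)$. By
Lemma~\ref{lem.round}, a mantissa of $\cO(\log n)$ bits makes the rounding
error $\cO(n^{-B-1}S)$. The real part of the result is $S$ with relative
error at most $n^{-B}$.
\hfill$\square$

\section{Optimality of the constant $2$}
\label{app.two}

\noindent
We apply the argument of Knuth and Yao \cite{KY} to the language
$\{\mathtt a,\mathtt b\}^*\cup\mathtt c^*$. It has an unambiguous grammar,
with $A_n=2^n+1$ for $n\ge1$.

Consider any exact uniform sampler. The probability that it outputs a
given word after reading at most $t$ bits is a multiple of $2^{-t}$, and
is at most $1/A_n$. So it reads more than $t$ bits with probability at
least $(2^t\bmod A_n)/2^t$. This bound equals $1$ for $0\le t\le n$. For
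$t=n+j$ with $1\le j\le n$, it equals $(A_n-2^j)/2^{n+j}$, which is at
least $2^{-j}-2^{-n}$. Summing over $t$, the mean number of bits is at
least
\[
n+2-(n+1)2^{-n}=H_n+2-o(1).
\]
This completes the proof of Theorem~\ref{thm.main}.

\end{document}
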